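# The Aleksandrov–Fenchel inequality for hermitian quermassintegrals of every degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a real $k$-dimensional subspace $E\subset\mathbb C^n$ and a convex body $K$, put
$$\Phi_E(K)=\int_{U(n)}\operatorname{vol}_k(K|gE)\,dg .$$
The orbit of $E$ is determined by its Kähler angles $\theta_1,\dots,\theta_{\lfloor k/2\rfloor}\in[0,\pi/2]$: in a suitable orthonormal basis, the Kähler form restricts to $\omega|_E=\sum\cos\theta_i\,e^{2i-1}\wedge e^{2i}$. A valuation $\mu$ of degree $k$ *satisfies* (AF) if its polarization obeys
$$\mu(K_1,K_2,\mathcal M)^2\ge\mu(K_1,K_1,\mathcal M)\,\mu(K_2,K_2,\mathcal M)\tag{AF}$$
for all convex bodies $K_1,K_2$ and $\mathcal M=(M_1,\dots,M_{k-2})$.

**Known results.** Abardia and Wannerer [AW] proved (AF) for $\Phi_E$ in two cases:

- $k=2$ and $\cos^2\theta\le\frac{n+1}{2n}$, which they showed to be sharp;
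- $k=3$ and $\cos^2\theta\le\frac{3(n+1)}{5n-1}$.

To my knowledge this has remained the best result for $\Phi_E$. Later extensions of the classical inequality include the Hodge–Riemann relations [BKW] and inequalities for dually Lorentzian combinations of mixed volumes [RSW]. The most recent ones treat integrals against area measures [BO] and averages of mixed volumes with discs [BOS]. A $U(n)$-invariant valuation of either of these last two types is a multiple of an intrinsic volume, as one sees by averaging over $U(n)$.

We remove the restriction on the angle in degree 3 and treat all degrees.

**Theorem 1.** *Let $2\le k\le 2n-1$. Then $\Phi_E$ satisfies (AF) in each of the following cases:*

1. *$k$ is odd, with no condition on $E$;*
2. *$k$ is even and some Kähler angle equals $\pi/2$;*
3. *$k$ is even and $\sum_i\sin^2\theta_i\ge6$.*

*The inequality fails if $E$ is complex, or sufficiently close to a complex subspace.*

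Thus (AF) holds whenever $\omega|_E$ is degenerate, in particular for isotropic, Lagrangian and proper coisotropic subspaces. For $E=\mathbb C^p\oplus\mathbb R^j\neq\mathbb C^n$ it holds if and only if $j\ge1$. In degree 3, $\Phi_E$ is affine in $\cos^2\theta$, so (AF) holds on the whole cone generated by the valuations $\psi_\theta$ of [AW]. I do not determine the exact threshold in even degrees $k\ge4$, nor the equality cases.

The standard deductions from (AF) [Sch, §7.4] and the Cauchy–Kubota formula give the following. Here $\omega_k$ is the volume of the unit $k$-ball.

**Corollary.** *In cases 1–3, $\Phi_E^{1/k}$ is concave under Minkowski addition, and $(\Phi_E(K)/\omega_k)^{1/k}$ is at most half the mean width of $K$. The isotropic means $(\Phi_{\mathbb R^k}(K)/\omega_k)^{1/k}$ are nonincreasing in $k=1,\dots,n$.*

The proof has three parts.

- We determine exactly when a unitary valuation with positive density satisfies the pointwise inequality on which [AW] rests.
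- That inequality is false beyond the range of [AW]. We get past it by lifting the valuation to one more dimension.
- We verify the resulting conditions for $\Phi_E$ using real-rooted polynomials.

We use the Bochner method of Shenfeld and van Handel [SvH]. We also add quadratic forms that are nonpositive on a common hyperplane, a device that appears in [BOS]. The reduction to rank-one matrices is in the spirit of [BL].

## 2. A criterion for unitary valuations

Call a symmetric bilinear form *hyperbolic* if it is positive definite on no 2-plane. This condition is closed under limits, and it holds for any form that is nonpositive on a hyperplane. We use the following standard converse.

**(H)** If $Q$ is hyperbolic and $Q(B,B)\ge0$, then $Q(X,B)^2\ge Q(X,X)Q(B,B)$ for all $X$. If also $Q(B,\cdot)\ne0$, then $Q\le0$ on $\ker Q(B,\cdot)$.

Let $P$ be a quadratic form on $\Lambda^k\mathbb R^{k+\ell}$, with $\ell\ge1$. Write $\xi_F$ for a unit multivector spanning a subspace $F$. There is a unique even smooth valuation $\mu$ of degree $k$ with Klain function $F\mapsto P(\xi_F)$. Every unitary valuation arises in this way from an invariant $P$ [BF, §§2–3].

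For a unit vector $u$ and an orthonormal basis $(e_i)$, put
$$R_u(\eta)=(\ell+2)P(\eta\wedge u)-\sum_iP(\eta\wedge e_i),\qquad\eta\in\Lambda^{k-1}u^\perp .\tag{1}$$
Let $\sigma_u$ be the symmetric $(k-1)$-linear form on $\operatorname{Sym}^2u^\perp$ with
$$\sigma_u(v_1^2,\dots,v_{k-1}^2)=R_u(v_1\wedge\dots\wedge v_{k-1}).$$
For a function on the sphere, write $\mathrm D^2f=\nabla^2f+fI$.

**Lemma 2.** *For smooth functions, $\mu(f_1,\dots,f_k)=C\int f_1\,\sigma_u(\mathrm D^2f_2,\dots,\mathrm D^2f_k)\,du$, where $C>0$.*

*Proof.* By [W, Prop. 2.2], $\frac d{dt}\big|_0\mu(K+tM)$ is the integral of $h_M\,\omega'$ over the normal cycle of $K$. Here $\omega'$ is a smooth translation-invariant form of bidegree $(k-1,\ell)$.

For smooth $h_K$ this integral is $\int h_M\,\sigma'_u(\mathrm D^2h_K)\,du$, where $\sigma'_u$ is a linear combination of $(k-1)$-minors. It is even in $u$ because $\mu$ is even. By diagonalization, it is determined by its values on the orthogonal projections $\pi_F$ of rank $k-1$.

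Let $K$ be a unit cube in $F$, and let $M=[-v,v]$ with $v\perp F$ a unit vector. Then
$$2P(\xi_F\wedge v)=\int_{S(F^\perp)}|\langle u,v\rangle|\,\sigma_u'(\pi_F)\,du .$$
Every quadratic form $G$ on $\mathbb R^{\ell+1}$ satisfies
$$\int_{S^\ell}|\langle u,v\rangle|\big((\ell+2)G(u)-\operatorname{tr}G\big)\,du=C_\ell\,G(v),\qquad C_\ell>0 .$$
The cosine transform is injective on even functions, so $\sigma'_u(\pi_F)=2R_u(\xi_F)/C_\ell$. ∎

Now let $\mu\in\operatorname{Val}_k^{U(n)}$ with $3\le k\le2n-2$, and put $\ell=2n-k$. Let $c_j$ be the value of the Klain function on $\mathbb C^{(k-j)/2}\oplus\mathbb R^j$, for $j\equiv k$ and $0\le j\le\min(k,\ell)$. These numbers are linear coordinates on $\operatorname{Val}_k^{U(n)}$ [BF, §3]. Throughout, congruences are mod 2 and terms with coefficient zero are omitted. Define
$$\gamma_j=(j+1)c_{j+1}-jc_{j-1}\qquad(j\equiv k-1,\ 0\le j\le\min(k,\ell)-1),$$
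$$\beta_j=(\ell-j+1)c_j-(\ell-j)c_{j+2}\qquad(j\equiv k,\ 0\le j\le\min(k-2,\ell)).$$
Their nonnegativity characterizes the monotone valuations [BF, §4]. Put
$$F_{j,S}(g_0,g_1,g_2;\rho)=\frac{j-1}{j}\,g_2-2\rho g_1+\frac{Sg_0+g_1}{S+2}\,\rho^2 ,$$
and consider the following conditions.

- $(A_j)$: $\gamma_j\le2\gamma_{j+2}$, whenever both are defined.
- $(B_j)$: $\beta_j\le2\beta_{j+2}$, whenever both are defined.
- $(C_j)$: $F_{j,\ell-j}(\beta_{j+2},\beta_j,\beta_{j-2};\rho)\le0$ for some real $\rho$. Here $j\equiv k$ and $2\le j\le\min(k-4,\ell-2)$.
- $(D_j)$: $F_{j,\ell-1-j}(\gamma_{j+2},\gamma_j,\gamma_{j-2};\beta_{j-1}/\beta_{j+1})\le0$. Here $j\equiv k-1$ and $1\le j\le\min(k-3,\ell-1)$.

Call $\mu$ *admissible* if all $\beta_j,\gamma_j$ are positive and all these conditions hold. Call it *almost admissible* if the same is true except possibly for $(A_0)$. For $k=3$ the only listed condition is $(A_0)$, which is the bound of [AW].

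**Theorem 3.** *The valuation $\mu$ satisfies (AF) in either of the following cases:*

*(i) $\mu$ is admissible;*

*(ii) $k$ is odd, and some almost admissible $\tilde\mu\in\operatorname{Val}_{k+2}^{U(n+1)}$ has $\tilde c_j=c_j$ for all $j\le\min(k,\ell)$.*

## 3. The pointwise inequality

Fix $u$. Put $e=Ju$ and $H=\{u,e\}^\perp$, so that $u^\perp=\mathbb Re\oplus H$. By (1),

- $R_u(\xi_F)=\gamma_j$ for $F=\mathbb C^q\oplus\mathbb R^j\subset H$;
- $R_u(\xi_F)=\beta_j$ for $F=\mathbb Re\oplus\mathbb C^q\oplus\mathbb R^j$.

For $W\subset u^\perp$ with basis $w_1,\dots,w_{k-3}$, put $Q_W=\sigma_u(w_1^2,\dots,w_{k-3}^2,\cdot,\cdot)$. Up to a positive factor this form depends only on $W$, and it factors through $\operatorname{Sym}^2(u^\perp/W)$.

**Proposition 4.** *Suppose all $\beta_j,\gamma_j$ are positive.*

*(a) $R_u$ is positive on nonzero simple multivectors.*

*(b) All $Q_W$ are hyperbolic if and only if $\mu$ is admissible.*

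*(c) If $\mu$ is almost admissible, then $Q_W$ is hyperbolic whenever $\omega|_W$ is degenerate.*

*Proof.* Every subspace of $H$ is a sum of a subspace $\mathbb C^q\oplus\mathbb R^j$ and of 2-planes $W_\theta\subset\mathbb C^2$ of Kähler angle $\theta$, with mutually orthogonal complex spans.

Let $\xi$ span $W_\theta$. Choose an orthonormal basis $f_1,f_2$ of its complement in $\mathbb C^2$, with orientations such that $\xi\wedge f_1\wedge f_2=\mathrm{vol}$ and $\omega(\xi)=\omega(f_1,f_2)=\cos\theta$. Let $b$ be a $U(2)$-invariant bilinear form on $\Lambda_{\mathbb R}\mathbb C^2$. From $\Lambda^2=\mathbb R\omega\oplus\mathbb R^2\oplus\Lambda^-$ and $\Lambda^3\cong\mathbb C^2$ we obtain:

- $b$ pairs even degrees with odd degrees trivially;
- $b(\xi,\xi)$ is affine in $\cos^2\theta$;
- $b(\xi,\mathrm{vol})$ and $b(\mathrm{vol},\xi)$ are multiples of $\cos\theta$;
- $b(\xi\wedge f_a,\xi\wedge f_{a'})=C\delta_{aa'}+C'\omega(f_a,f_{a'})$.

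The second fact gives (a) for subspaces that lie in $H$ or contain $e$. For $\eta\in\Lambda^{k-2}H$ and $v\in H$, invariance under $-1\in U(H)$ gives $R_u(\eta\wedge(v+e))=R_u(\eta\wedge v)+R_u(\eta\wedge e)$. This proves (a).

*Step 1: standard subspaces.* Let $W=\mathbb C^q\oplus\mathbb R^j\subset H$. Then $u^\perp/W=\mathbb Re\oplus J\mathbb R^j\oplus\mathbb C^s$ with $j+2s=\ell+1$, and $Q_W$ is invariant under $O(j)\times U(s)$. The nontrivial irreducible summands of the symmetric square are pairwise inequivalent.

Each of them, except the traceless hermitian forms on $\mathbb C^s$, contains a nonzero element $v^2-v'^2$. So $Q_W\le0$ on these summands, by (a). The exceptional summand occurs when $s\ge2$. It contains $v^2+(Jv)^2-v'^2-(Jv')^2$ for hermitian-orthonormal $v,v'$, and there $Q_W=4\gamma_j-8\gamma_{j+2}$. This gives $(A_j)$.

On the invariant elements $e^2$, $I_{J\mathbb R^j}/j$ and $I_{\mathbb C^s}/2s$, the matrix of $Q_W$ is
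$$\begin{pmatrix}0&\beta_{j-1}&\beta_{j+1}\\ \beta_{j-1}&\frac{j-1}j\gamma_{j-2}&\gamma_j\\ \beta_{j+1}&\gamma_j&\frac{(2s-2)\gamma_{j+2}+\gamma_j}{2s}\end{pmatrix}.$$
It has a positive eigenvalue, and by (H) it is hyperbolic exactly when $(D_j)$ holds. If $j=0$ or $s=0$, one row and column are absent and there is no condition.

For $W=\mathbb Re\oplus\mathbb C^q\oplus\mathbb R^j$ we have $j+2s=\ell+2$. The first row and column are absent, and $\beta$ replaces $\gamma$. We obtain $(B_j)$ and $(C_j)$. The determinant condition is trivial for $j=1$, and it follows from $(B_{\ell-2})$ for $j=\ell$.

Note that $(A_0)$ arises only from complex $W\subset H$.

*Step 2: $W\subset H$ or $e\in W$.* Suppose $W$ has a summand $W_\theta$. Extend $f_1,f_2$ to a basis of $u^\perp/W$ by vectors orthogonal to $\mathbb C^2$. Split $X$ into blocks $X_{11},X_{12},X_{22}$ accordingly. Insert the four facts above into
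$$Q_W(X,X)=\sum R_u(\xi_W\wedge f_a\wedge f_b,\ \xi_W\wedge f_c\wedge f_d)\,X_{ac}X_{bd}.$$
The result is
$$Q_W(X,X)=C\det X_{11}+l(X_{22})\operatorname{tr}X_{11}+Q'(X_{12})+Q''(X_{22}).$$
Here $C>0$ and the linear form $l$ do not depend on $\theta$. The form $Q'$ is affine in $\cos\theta$, and $Q''$ is affine in $\cos^2\theta$.

The $Q_W$-orthogonal complement of $f_1^2+f_2^2$ is therefore independent of $\theta$. It is the orthogonal sum of two subspaces, on which $Q_W$ is affine in $\cos\theta$ and in $\cos^2\theta$ respectively. By (H), hyperbolicity for $\theta=0$ and $\theta=\pi/2$ implies it for all $\theta$.

Induction on the number of angles in $(0,\pi/2)$ reduces this case to Step 1. Starting from a degenerate $W$, the induction never reaches a complex subspace.

*Step 3: the remaining subspaces.* Write $W=W_0\oplus\mathbb R(v+e)$ with $W_0\subset H$ and $v\in H\setminus W_0$. Since $H$ maps onto $u^\perp/W$, it suffices to work on $\operatorname{Sym}^2H$. There, invariance under $-1\in U(H)$ gives
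$$Q_W=Q_{W_0+\mathbb Rv}+Q_{W_0+\mathbb Re}.$$
By (H), both summands are nonpositive on the kernel of the nonzero functional
$$Q_{W_0+\mathbb Rv}(e^2,\cdot)=Q_{W_0+\mathbb Re}(v^2,\cdot).$$
Hence $Q_W$ is hyperbolic. Finally, $\omega(e,\cdot)$ vanishes on $u^\perp$, so $W_0+\mathbb Rv$ is degenerate if $W$ is. This proves (b) and (c). ∎

**Lemma 5.** *Let $\sigma$ be a symmetric $m$-linear form on $\operatorname{Sym}^2V$, where $\dim V\ge m$. Assume $\sigma(v_1^2,\dots,v_m^2)>0$ for independent $v_i$. Let $Z\subset V$ have dimension at least $m-1$. If $\sigma(A_1,\dots,A_{m-2},\cdot,\cdot)$ is hyperbolic whenever $A_i=v_i^2$ with $v_i\in Z$, then it is hyperbolic for all positive semidefinite $A_i\in\operatorname{Sym}^2Z$.*

*Proof.* Write the $A_i$ as sums of squares of vectors, which by continuity we may take in general position in $Z$. Induct on the total number of squares. If $A_1=A+B$, the forms belonging to $A$ and to $B$ are hyperbolic. By (H), both are nonpositive on the kernel of the nonzero functional $\sigma(A,B,A_2,\dots,A_{m-2},\cdot)$. So is their sum. ∎

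## 4. Proof of Theorem 3

By continuity we may assume that the $M_i$ are smooth and positively curved.

**(i)** We follow [SvH]. Put $Q_u=\sigma_u(\mathrm D^2h_{M_1},\dots,\mathrm D^2h_{M_{k-3}},\cdot,\cdot)$. This form is hyperbolic by Proposition 4 and Lemma 5. By Lemma 2,
$$T(f,g,h)=\int f\,Q_u(\mathrm D^2g,\mathrm D^2h)\,du$$
is symmetric. Fix a smooth $h>0$ with $\mathrm D^2h>0$, and define
$$\mathcal Af=h\,\frac{Q_u(\mathrm D^2f,\mathrm D^2h)}{Q_u(\mathrm D^2h,\mathrm D^2h)},\qquad d\nu=\frac{Q_u(\mathrm D^2h,\mathrm D^2h)}{h}\,du .$$
The operator $\mathcal A$ is elliptic by Proposition 4(a). It satisfies $\langle f,\mathcal Ag\rangle_\nu=T(f,g,h)$ and $\mathcal Ah=h$. Integration by parts therefore gives
$$\|f\|^2-\langle f,\mathcal Af\rangle=\int\mathfrak a\big(\nabla(f/h),\nabla(f/h)\big)\,d\nu,\tag{2}$$
with $\mathfrak a$ positive definite. By (H) and the symmetry of $T$,
$$\|\mathcal Af\|^2\ge\int h\,Q_u(\mathrm D^2f,\mathrm D^2f)\,du=\langle f,\mathcal Af\rangle.\tag{3}$$
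By (2), the top eigenvalue is 1 and it is simple. By (3), all other eigenvalues are nonpositive. So $T(\cdot,\cdot,h)$ is hyperbolic, and the choice $h=h_{M_{k-2}}$ gives (AF).

**(ii)** Write $\mathbb C^{n+1}=\mathbb C^n\oplus\mathbb Re_0\oplus\mathbb Rw$ with $w=Je_0$. Let $\mu'$ be the valuation of degree $k+1$ on $\mathbb C^n\oplus\mathbb Rw$ defined by $P'(\xi)=\tilde P(e_0\wedge\xi)$. By (1), its density is $\tilde\sigma_u(e_0^2,\cdot,\dots,\cdot)$.

Comparing Klain functions shows that, on bodies in $\mathbb C^n$, $\mu'(\cdot,\dots,\cdot,[-w,w])$ is a positive multiple of $\mu$. Put $T=\mu'(\cdot,\cdot,\cdot,M_1,\dots,M_{k-2})$. It suffices to prove that $T(\cdot,\cdot,h)$ is hyperbolic on $C^\infty(S^{2n})$ for every $h$ as in (i). We can then let $h$ tend to $h_{[-w,w]}$.

*The pointwise form.* Let $r(u)$ be the length of the $\mathbb C^n$-component of $u$. For $u\ne\pm w$, the matrices $\mathrm D^2h_{M_i}(u)$ have range $Z=\mathbb C^n\cap u^\perp$. The key point is that $\omega(e_0,Z)=0$. Any subspace spanned by $e_0$ and vectors of $Z$ is therefore degenerate. By Proposition 4(c) and Lemma 5, the form
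$$Q_u=\tilde\sigma_u(e_0^2,\mathrm D^2h_{M_1},\dots,\mathrm D^2h_{M_{k-2}},\cdot,\cdot)$$
is hyperbolic, even if $(A_0)$ fails.

*The poles $\pm w$.* Since $\mathrm D^2h_{M_i}=O(1/r)$ and $k-2<2n$, mollifications of $h_{M_i}$ converge both uniformly and in $W^{2,k-2}$. So $T$ has the same integral representation as in (i), up to a positive constant. Define $\mathcal A$ and $\nu$ as there.

Near each pole, $r^{k-2}Q_u$ is smooth in polar coordinates up to $r=0$. By Proposition 4(a) it is positive on $(v^2,\mathrm D^2h)$ for $v\ne0$, also at $r=0$. Hence $\mathcal A$ is uniformly elliptic, the $m$-th derivatives of its coefficients are $O(r^{-m})$, and
$$\nu\{r\le\delta\}=O(\delta^{\ell+2}).$$
Let $\zeta_\delta$ be standard cutoffs, equal to 0 for $r\le\delta$ and to 1 for $r\ge2\delta$.

Suppose that $T(\cdot,\cdot,h)$ is positive definite on a 2-plane. Multiplying the functions by $\zeta_\delta$ changes the form by $O(\delta^\ell)$. So for all small $\epsilon$, the two largest Dirichlet eigenvalues of $\mathcal A$ on $\{r>\epsilon\}$ lie in a fixed interval $[\lambda_0,1]$ with $\lambda_0>0$.

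The corresponding orthonormal eigenfunctions are bounded uniformly in $\epsilon$. On $\{r\ge1/2\}$ this follows from interior estimates. On $\{\epsilon<r<1/2\}$, divide by the positive function $|\langle u,w\rangle|$, which $\mathcal A$ annihilates, and apply the maximum principle.

Along a subsequence $\epsilon\to0$ we obtain bounded functions $f_1,f_2$, smooth on $\{r>0\}$, with $\mathcal Af_i=\lambda_if_i$ and $\lambda_0\le\lambda_i\le1$. They are orthonormal by dominated convergence. By Fatou's lemma, the right side of (2) for $f_i$ is at most $1-\lambda_i$.

Rescaled interior estimates give $\nabla f_i=O(1/r)$. Since $\ell\ge3$,
$$\|(\mathcal A-\lambda_i)(\zeta_\delta f_i)\|^2=O(\delta^{\ell-2})\to0 .$$
Applying (3) to $\zeta_\delta f_i$ gives $\lambda_i^2\ge\lambda_i$, so $\lambda_i=1$. Then both $f_i$ are multiples of $h$, which contradicts orthonormality. ∎

## 5. The coefficients of $\Phi_E$

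We work with symmetric homogeneous polynomials $\chi=\sum\chi_{ab}x^ay^b$. We also write them in the variables $t=x+y$ and $z=4xy$, with partial derivatives $\chi_t$ and $\chi_z$.

Call $\chi\ne0$ *positive* if its coefficients in $t,z$ are nonnegative. Call it *split* if it is a product of linear forms in $x,y$ with nonnegative coefficients. The split polynomials of degree $k$ are exactly the positive multiples of the polynomials
$$\chi_E=t^{k-2\lfloor k/2\rfloor}\prod_i(t^2\sin^2\theta_i+z\cos^2\theta_i).$$
Subspaces of $\mathbb C^n$ correspond to those of degree at most $n$ in $x$, and $\chi_{E^\perp}=z^{n-k}\chi_E$. Put
$$\langle\chi,\chi'\rangle_n=\sum_{a,b\le n}\chi_{ab}\chi'_{ab}\,a!\,b!\,(n-a)!\,(n-b)! .$$

**Lemma 6.** *The Klain function of $\Phi_E$ is a positive multiple of $F\mapsto\langle\chi_E,\chi_F\rangle_n$.*

*Proof.* We use three results from [Fu] and [BF, §§2–3], writing their generator $s$ as $xy$.

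- $\operatorname{Val}^{U(n)}=\mathbb R[t,z]/(x^{n+1}+y^{n+1},\,x^{n+2}+y^{n+2})$. Hence the Poincaré pairing $(f,g)$ is a nonzero multiple of the coefficient of $x^ny^n$ in $fg$.
- The Klain function of $t^{k-2q}(z-t^2)^q$ is $\omega_k\pi^{-k}(k-2q)!\,(2q)!$ times the $q$-th elementary symmetric function of the $\cos^2\theta_i$.
- The principal kinematic formula is the inverse of the Poincaré pairing.

We have $z-t^2=-(x-y)^2$, and the form $\sum g_{ab}g'_{ab}\,a!\,b!$ is $O(2)$-invariant. So the second result says that the Klain function of $g$ at $F$ is proportional to $\sum g_{ab}(\chi_F)_{ab}\,a!\,b!$.

Applying the third result to large balls in $E^\perp$, as in [AW, Lemma 2.1], shows that $(\Phi_E,g)$ is the Klain function of $g$ at $E^\perp$. Hence the coefficients of $\Phi_E$ with $a,b\le n$ are proportional to $(\chi_E)_{ab}(n-a)!(n-b)!$. The claim follows. ∎

Put $\chi=\chi_E$ and normalize so that $c_j=\langle\chi,z^{(k-j)/2}t^j\rangle_n$.

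**Reduction.** We have $\langle\chi,z\chi'\rangle_n=4\langle\partial_x\partial_y\chi,\chi'\rangle_{n-1}$, and $\partial_x\partial_y\chi$ is split by Rolle's theorem. So, up to a common factor, the $c_j$ with $j\le k-2$ are the coefficients of an orbit average of degree $k-2$ in $\mathbb C^{n-1}$. The number $\ell$ is unchanged.

For $\phi$ of degree $d$, define
$$[\phi]_q=\big\langle(x-y)\phi,\ (x-y)z^qt^{d-2q}\big\rangle_n,\qquad\rho(\phi)=[\phi]_1/[\phi]_0 .$$
Then
$$\gamma_{k-1-2q}=[\chi_t]_q,\qquad\beta_{k-2-2q}=8[\chi_z]_q.\tag{4}$$
To see this, note that $(x-y)\chi_t=(x\partial_x-y\partial_y)\chi$ and $4(x-y)\chi_z=(\partial_y-\partial_x)\chi$. The first operator is self-adjoint. The second has adjoint $x^2\partial_x-y^2\partial_y-n(x-y)$. These adjoints send $(x-y)z^qt^j$ to
$$z^qt^{j-1}\big((j+1)t^2-jz\big)\quad\text{and}\quad\tfrac12z^qt^j\big((\ell-j+1)z-(\ell-j)t^2\big),$$
respectively, which proves (4).

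If $\phi$ is positive, the nonzero coefficients of $(x-y)\phi$ have the sign of $a-b$. Hence all $\beta_j,\gamma_j$ are positive unless $E$ is isotropic or complex.

For positive $\chi$ of degree $k\le n$, let $\mathbb P_\chi$ be the law of $m=a-b$ under the weights $\chi_{ab}(n-a)!(n-b)!$. Since $4ab=k^2-m^2$,
$$\lambda:=\frac{3c_{k-2}}{c_k}-2=\frac{k+2}{k-1}-\frac{3\,\mathbb E_\chi m^2}{k(k-1)}.\tag{5}$$

**Lemma 7.** *Let $\phi=z^pt^i$ have degree $d\le n-1$. Put*
$$S=2(n-d),\qquad D=S+3+2p,\qquad L=D+i=S+d+3 .$$
*There is a function $B>0$ with $B(D+2)/B(D)=(D-3)/D$ such that, up to factors depending only on $n$ and $d$,*
$$[\phi]_0=B(D),\qquad\langle t\phi,t^{d+1}\rangle_n=(D-2)B(D).$$
*Moreover $\mathbb E_{t\phi}m^2=(i+1)\frac{L-2}{D-2}$. The ratios $g_q(D)=[\phi]_q/[\phi]_0$, defined for $d\ge2q$, are*
$$g_1=\frac{d(d+2)-m_1}{d(d-1)},\qquad g_2=\frac{d^2(d^2-4)-(2d^2-3)m_1+m_2}{d(d-1)(d-2)(d-3)},$$
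*where*
$$m_1=3(L-1)\frac iD,\qquad m_2=15L(L-1)\frac{i(i-1)}{D(D+2)}.$$

*Proof.* Put $N=i+1$ and $\kappa=(D-5)/2$. By Vandermonde's identity, the weights defining $\mathbb P_{t\phi}$ have total mass $4^p(L-3)!\,\kappa!^2/(2\kappa+1)!$. Expanding the definition shows that $[\phi]_q$ equals this mass times
$$\frac{(d-2q)!}{N}\;\mathbb E\Big[m^2\prod_{0\le h<q}\big((d+1-2h)^2-m^2\big)\Big].$$
The law of $m$ is symmetric and satisfies
$$\mathbb P(m+2)\,(N+m+2)(L-4-m)=\mathbb P(m)\,(N-m)(L-2+m).$$
Hence $\mathbb E[(N-m)(L-2+m)f(m+1)]=0$ for every odd $f$. Taking $f(v)=v$, $v(v^2-1)$ and $v(v^2-1)(v^2-4)$ gives in turn
$$\mathbb Em^2=N\tfrac{L-2}{D-2},\qquad\mathbb E\,m^2(m^2-1)=m_1\,\mathbb Em^2,\qquad\mathbb E\,m^2(m^2-1)(m^2-4)=m_2\,\mathbb Em^2 .$$
The lemma follows with $B(D)=4^\kappa\kappa!^2/\big((2\kappa+1)!\,(D-2)\big)$. ∎

We regard $g_1,g_2$ as rational functions of a real variable $D$, with $i=L-D$. At $p=0$ they equal $\frac S{S+3}$ and $\frac{S(S+2)}{(S+3)(S+5)}$. Since $g_1$ is increasing, every positive $\phi$ of degree $2\le d\le n-1$ satisfies
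$$\frac S{S+3}\le\rho(\phi)\le\frac{d+2}{d-1},\qquad\text{and}\qquad\rho(\phi)\le\frac{d+3}{d}\ \text{ if $d$ is odd}.\tag{6}$$
In particular, $\rho(\phi)\le2$ for $d\ge3$.

## 6. Inequalities for the coefficients

In Lemma 8 and Proposition 9, let $j\ge1$, $n\ge j+3$ and $S=2(n-j-2)\ge2$. For $\phi$ of degree $d=j+2$, write $F_\phi(\rho)=F_{j,S}([\phi]_0,[\phi]_1,[\phi]_2;\rho)$.

**Lemma 8.** *Let $\eta$ be positive.*

*(I) If $\deg\eta=j+1$, then $F_{t\eta}(\rho(\eta))\le0$.*

*(II) If $\deg\eta=j$, then $F_{z\eta}(\rho(t\eta))\le0$.*

*Proof.* Put $\varepsilon=\frac3{S+5}\le\frac37$, $\rho_-=1-\varepsilon$ and $f(D,\rho)=F_{j,S}(1,g_1(D),g_2(D);\rho)$.

**(I)** If a monomial of $t\eta$ has parameters $(D,L)$, the corresponding monomial of $\eta$ has parameters $(D+2,L+1)$. By Lemma 7, there is a probability measure on $[S+3,L-1]$ for which

- $\rho=\rho(\eta)$ is the mean of $\frac{j+3}j-\frac{3L}{j(j+1)}\cdot\frac{L-1-D}{D+2}$;
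- $F_{t\eta}(\rho)$ is a positive multiple of the mean of $\frac D{D-3}f(D,\rho)$.

The first function is affine in $X=1/(D+2)$. The second is an affine function of $X$ plus $3f(3,\rho)/(D-3)$.

At $D=3$ we have $m_1=Y-1$ and $m_2=(Y-1)(Y-4)$, where $Y=(L-2)^2>(d+1)^2$. So $g_1(3)<0<g_2(3)$. As $0<\rho\le4$, it follows that $f(3,\rho)>0$, and the second function is convex in $X$.

We may therefore move all the mass to the endpoints $S+3$ and $L-1$, keeping $\rho$ fixed. Call the masses $w_-$ and $w_+$. Then $\rho=w_-\rho_-+w_+\rho_+$ with $\rho_+=\frac{j+3}j$. We must show that $w_-f_-(\rho,\rho)+w_+f_+(\rho,\rho)\le0$, where
$$f_-(r,r')=\tfrac{j-1}j\rho_--r-r'+\tfrac{S+4}{S+2}\,rr',$$
$$f_+(r,r')=\zeta\,\tfrac{j+5}{j+2}\Big(\tfrac{j-1}j\rho_+-r-r'+\tfrac{S(j+2)+j+5}{(S+2)(j+5)}\,rr'\Big),\qquad\zeta=\tfrac{S+j+4}{S+j+1}.$$
After division by $\frac1j+\frac\varepsilon3$, the values of these functions are:

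| | $(\rho_-,\rho_-)$ | $(\rho_-,\rho_+)$ | $(\rho_+,\rho_+)$ |
|---|---|---|---|
| $f_-$ | $-\rho_-$ | $-1$ | $\frac{S+4}{S+2}\left(\frac9j+3\varepsilon\right)-1-\varepsilon$ |
| $f_+$ | $\frac\zeta{j+2}\left(7-j-\frac{15}j+(4j+5)\varepsilon\right)$ | $-\zeta\left(1+\frac{15}{j(j+2)}\right)$ | $-\zeta\,\frac{j-1}{j+2}\,\frac{\rho_+}{\rho_-}$ |

The expression is a cubic form in $(w_-,w_+)$, and its outer coefficients are nonpositive. We check the other two.

For $w_-^2w_+$, the lower left entry must be at most 2. Since $\zeta\le\frac{j+6}{j+3}$ and $\varepsilon\le\frac37$, it suffices that
$$3j^3-8j^2-65j+210\ge0 .$$
This cubic takes the values $140,72,24,14$ at $j=1,2,3,4$ and increases afterwards.

For $w_-w_+^2$, put $a=\frac2{S+2}$. The upper right entry is at most $\frac9j(1+a)+\frac12$, and $\zeta\ge1+\frac{6a}{j+3}$. So it suffices that
$$\tfrac9j(1+a)+\tfrac12\le2\big(1+\tfrac{6a}{j+3}\big)\big(1+\tfrac{15}{j(j+2)}\big).$$
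Comparing constant terms and coefficients of $a$ reduces this to $j^2-4j+8\ge0$ and $j^2-7j+42\ge0$, both of which hold.

**(II)** If $j=1$, we may take $\eta=t$. Then $g_1=2$ and $\rho=\rho_-$, so $f=\rho^2-4\rho<0$. Now let $j\ge2$.

Corresponding monomials of $z\eta$ and $t\eta$ have the same $D\in[S+5,L]$. So there is a probability measure for which

- $\rho=\rho(t\eta)$ is the mean of $\frac{j+3}j-\frac{3L}{j(j+1)}\cdot\frac{L+1-D}{D}$;
- $F_{z\eta}(\rho)$ is a positive multiple of the mean of $f(D,\rho)$.

The first function and $g_1$ are affine in $1/D$, while $g_2$ is convex in $1/D$. Again we may assume that there are only two masses, $w_-$ at $S+5$ and $w_+$ at $L$.

Put $\Pi=(j+1)(j+2)$ and $\vartheta=\frac5{S+7}$. The endpoint values are $\rho_-$ and
$$\rho_+=g_1^+=\tfrac{j+4}{j+1}\le2,\qquad\tfrac{j-1}jg_2^+=\tfrac{j+2}j\rho_+,$$
$$g_1^-=1+\frac{6-j(j-1)\varepsilon}\Pi,\qquad g_2^-=2g_1^--1+\frac\varepsilon\Pi\big((j-2)(j-3)\vartheta-20\big)>0 .$$
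Write $\bar g=w_-g_1^-+w_+g_1^+\le2$. Since $\rho/(S+2)\ge\varepsilon/3$, the mean of $f$ is at most
$$w_+\tfrac{j+2}j\rho_++w_-g_2^--2\rho\bar g+\rho^2-\tfrac\varepsilon3\rho(2-\bar g).$$
Homogenize this to a quadratic form in $(w_-,w_+)$. We show that its three coefficients are nonpositive.

The coefficient of $w_+^2$ is at most $\rho_+\big(\frac{j+2}j-\rho_+\big)\le0$.

The coefficient of $w_-^2$ is
$$\frac\varepsilon\Pi\Big(-8\rho_-+(j-2)(j-3)(\vartheta-\varepsilon)-\frac{\rho_-}3\,\Pi\,(2-g_1^-)\Big).$$
It is negative because $\vartheta-\varepsilon\le\rho_-/3$ and $\Pi(2-g_1^-)\ge(j-1)(j+4)$.

The coefficient of $w_-w_+$ is
$$\tfrac{j+2}j\rho_++g_2^--2\rho_+g_1^--\tfrac\varepsilon3\big[\rho_+(2-g_1^-)+\rho_-(2-\rho_+)\big].$$
The square bracket increases with $\varepsilon$. Replacing it by its value at $\varepsilon=0$ and using $\vartheta\le\frac59$ gives the upper bound
$$-\frac{(j-2)(j^2-3j+8)}{j(j+1)\Pi}+\frac\varepsilon\Pi\Big(\frac{j(11-j)}9-28+\frac{18}{j+1}\Big)<0.\qquad∎$$

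**Proposition 9.** *(a) If $\phi$ is split of degree $j+2$, then $F_\phi(\rho)\le0$ for some $\rho$.*

*(b) If $\chi$ is split of any degree and $\chi_z\ne0$, then $\chi_z$ is split. If moreover $\deg\chi=j+3$, then $F_{\chi_t}(\rho(\chi_z))\le0$.*

*Proof.* Take any factorization $\phi=(\alpha t^2+\alpha'z)\eta$ into split factors. Lemma 8 gives
$$F_\phi(\rho(t\eta))=\alpha F_{t\cdot t\eta}(\rho(t\eta))+\alpha'F_{z\eta}(\rho(t\eta))\le0.\tag{7}$$
This proves (a).

For (b), we may assume by continuity that the angles of $\chi$ are distinct and lie in $(0,\pi/2)$. Let $k=\deg\chi$. At $z=-1$, the polynomial $\chi$ has $k$ simple real roots in $t$. So $\phi=\chi_t$ has simple real roots $\tau$, symmetric about 0.

At $z=-1$, Euler's identity reads $2\chi_z=t\phi-k\chi$. Hence $\chi_z/\phi$ has residue $w_\tau=-k\chi(\tau)/(2\chi_{tt}(\tau))>0$ at $\tau$. Lagrange interpolation gives
$$\chi_z=w_0\,\frac\phi t+\sum_{\tau>0}2w_\tau\,\frac{t\,\phi}{t^2+\tau^2z},$$
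where the first term occurs only if $\deg\phi$ is odd. Thus $\chi_z$ interlaces $\phi$, and so it is split.

The number $\rho(\chi_z)$ is a convex combination of the values of $\rho$ on the summands. At each of these values $F_\phi\le0$, by Lemma 8(I) and (7). Since $F_\phi$ is convex, (b) follows. ∎

For the next two lemmas, let $\chi=\sum\alpha_pz^pt^N$ be split of degree $3\le k\le n$, where $N=k-2p$. Put
$$S=2(n-k+1),\qquad D=S+3+2p,\qquad L=S+k+2 .$$
Let $\mathsf E$ be the average over $p$ with weights $\alpha_p(D-2)B(D)$. By (5) and Lemma 7,
$$\lambda=\mathsf E\,\lambda(D),\qquad\lambda(D)=\frac{k+2}{k-1}-\frac{3(L-2)}{k(k-1)}\cdot\frac N{D-2}.$$
For odd $k$ we have $m^2\ge1$, so $\lambda\le1+3/k$. In all cases $\lambda\le2$.

**Lemma 10.** *If $\chi_t\neq0$ and $\lambda\ge\frac S{S+3}$, then*
$$\frac{k-2}{k-1}\,\rho(\chi_t)\le\lambda\Big(1+\frac{2-\lambda}S\Big).\tag{8}$$

*Proof.* For $d=k-1$, $g_1(D)$ is an increasing convex function of $\lambda(D)$. The endpoints $N=k$ and $N=1$ of its graph are
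$$\Big(\frac{S-2}{S+1},\frac S{S+3}\Big)\quad\text{and}\quad\Big(\frac{k+3}k,\frac{k+1}{k-2}\Big).$$
The number $\rho(\chi_t)$ is the mean of $g_1$ with weights $\alpha_pNB(D)$. The ratio of these weights to those of $\mathsf E$ decreases in $p$, so they give $\lambda(D)$ a mean of at most $\lambda$. Bounding $g_1$ by its chord, we get
$$\rho(\chi_t)\le\min\Big\{\frac{k+1}{k-2},\ \ \frac S{S+3}+\frac{k(S+1)}{(k-2)(S+3)}\Big(\lambda-\frac{S-2}{S+1}\Big)\Big\}.$$

If $\lambda\ge\frac{k+3}k$, the first bound gives (8), because $\frac{k+1}{k-1}\le\frac{k+3}k$.

At $\lambda=\frac S{S+3}$, the second bound makes the left side of (8) at most $\lambda+\frac6{(S+3)^2}$. The right side equals $\lambda+\frac{S+6}{(S+3)^2}$. Concavity of the right side covers the values of $\lambda$ in between. ∎

**Lemma 11.** *Suppose that $k$ is odd and $(A_0)$ fails. Then $\lambda\ge1$. If $k\ge5$, then also*
$$\frac{k-3}{k-2}\,\rho(\chi_z)\le\lambda+\frac{\lambda(2-\lambda)}{S+\lambda}.\tag{9}$$

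*Proof.* Failure of $(A_0)$ means $5c_1>6c_3$. By Lemma 6, this is equivalent to
$$\frac{\mathbb P_\chi(3)}{\mathbb P_\chi(1)}<\varkappa:=\frac{k-1}{3(k+3)}.$$
The sequence $\chi_{ab}\,a!\,b!$ is log-concave by Newton's inequalities. The sequences $(n-b)!/a!$ and $(n-a)!/b!$ are log-concave because $k\le n$. So $\mathbb P_\chi$ is log-concave, and $\mathbb P_\chi(m+2)\le\varkappa\,\mathbb P_\chi(m)$ for $m\ge1$. Comparison with a geometric law gives
$$\mathbb E_\chi m^2\le1+\frac{8\varkappa}{(1-\varkappa)^2}=1+\frac{6(k-1)(k+3)}{(k+5)^2}.$$
This is at most $k$, so $\lambda\ge1$ by (5). For $k\ge5$ it is at most $(k+1)/2$.

For $k=5$, the truncated geometric law gives $\mathbb E_\chi m^2\le\frac{115}{43}$. So $\lambda>\frac43$, and (9) follows from $\rho(\chi_z)\le2$.

Let $k\ge7$, and let $\mathsf E'$ be the average with weights $(p+1)\alpha_{p+1}B(D+2)$. Put
$$\lambda_*=\frac{k+2}{k-1}-\frac9{k(k-1)},\qquad\lambda_3=\lambda_*-\frac{18}{k(k-1)(L-4)}.$$
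Lemma 7 gives
$$\frac{k-3}{k-2}\,\rho(\chi_z)=\frac{(k-3)(k+1)}{(k-2)^2}-\frac{3(L+1)}{(k-2)^2}\,\mathsf E'\frac{N-3}{D+2},$$
$$\lambda_3-\lambda=\frac{3(L-1)(L-2)}{k(k-1)(L-4)}\,\mathsf E\frac{N-3}{D-2}.$$

The ratio of the weights of $\mathsf E'$ to those of $\mathsf E$ is
$$\frac{(p+1)\alpha_{p+1}}{\alpha_p}\cdot\frac{D-3}{D(D-2)}.$$
It is nonincreasing in $p$, by Newton's inequalities and because $D\ge5$. Hence
$$\mathsf E'\frac{N-3}{D+2}\ge\mathsf E\frac{(N-3)_+}{D+2}\ge\frac{S+1}{S+5}\,\mathsf E\frac{(N-3)_+}{D-2}.$$
We have $\frac{L-2}{L-4}\le\frac k{k-2}$. We also have $\frac{(k-3)(k+1)}{(k-2)^2}\le\lambda_*$, which is equivalent to $(k-4)(k^2-8k+9)\ge0$. Therefore
$$\frac{k-3}{k-2}\,\rho(\chi_z)\le\lambda_*-\frac{S+1}{S+5}(\lambda_3-\lambda)_+\le\lambda+(\lambda_*-\lambda_3)+\frac{4(\lambda_3-\lambda)_+}{S+5}.$$
Now $\lambda_*-\lambda_3\le\frac{3}{7(S+5)}$. The bound $\mathbb E_\chi m^2\le\frac{k+1}2$ gives
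$$\lambda_3-\lambda\le\frac{3(k-5)}{2k(k-1)}\le\frac1{12}.$$
So the left side of (9) exceeds $\lambda$ by at most $\frac{16}{21(S+5)}$. Since $1\le\lambda\le\frac{10}7$, we have $\lambda(2-\lambda)\ge\frac{40}{49}>\frac{16}{21}$, and (9) follows. ∎

## 7. Proof of Theorem 1

The case $k=2$ is in [AW], and $k=2n-1$ is classical. So let $3\le k\le2n-2$.

In cases 1–3 the subspace $E$ is not complex. An isotropic $E$ is a limit of degenerate subspaces that are not isotropic. By continuity, we may therefore assume that all $\beta_j,\gamma_j$ are positive.

**Step 1: all conditions other than $(A_0)$ and $(B_0)$ hold.** We use the reduction of §5 together with (4).

- For $(A_j)$ and $(B_j)$ with $j\ge1$, reduce to degree $j+3$ and $j+4$ respectively, and apply (6).
- For $(C_j)$, reduce to degree $j+4$ and apply Proposition 9(a) to $\chi_z$.
- For $(D_j)$ with $j\le\ell-3$, reduce to degree $j+3$ and apply Proposition 9(b).

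There remains $(D_{\ell-1})$, which occurs only if $k>n$. Reducing to degree $\ell+2$, (6) gives
$$\tfrac25\le\beta_{\ell-2}/\beta_\ell=3c_{\ell-2}/c_\ell-2\le4 .$$
For $\ell=2$, the upper bound is exactly $(D_1)$. For $\ell\ge3$, reduce once more, to $k=n=\ell$. Then $S=2$ and $\lambda\ge\frac25$, and (8) is exactly $(D_{\ell-1})$.

**Step 2: odd $k$.** Here there is no condition $(B_0)$. If $(A_0)$ holds, Theorem 3(i) applies. Suppose it fails. We construct $\tilde\mu$ for Theorem 3(ii).

If $k>n$, take $\tilde c_j=c_j$. The coefficients and the conditions are unchanged, so $\tilde\mu$ is almost admissible.

If $k\le n$, then $1\le\lambda\le2$ by Lemma 11. For $k<n$ there is one new coefficient $c_{k+2}$, and we choose it so that $\gamma_{k+1}=\gamma_{k-1}/\lambda$. The definitions give
$$(\ell-k)\gamma_{k+1}+(k+2)\beta_k=(\ell+2)c_k,\qquad(\ell-k)\gamma_{k-1}+(k+2)\beta_{k-2}=(\ell+2)\lambda c_k .$$
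So $\beta_k=\beta_{k-2}/\lambda>0$, and this also holds for $k=n$. The new conditions for $\tilde\mu$ are:

- $(B_{k-2})$ and, if $k<n$, $(A_{k-1})$, both of which say $\lambda\le2$;
- $(D_{k-1})$, which is (8);
- $(C_{k-2})$ if $k\ge5$, which in discriminant form is (9).

Thus $\tilde\mu$ is almost admissible, and case 1 follows.

**Step 3: even $k=2r+2$.** By Theorem 3(i), only $(B_0)$ remains to be checked. Let $q_1$ and $q_3$ be the coefficients of $(x-y)\chi_z$ at $a-b=1$ and $a-b=3$. We have
$$(x-y)(2t^2-z)=2(x^3-x^2y+xy^2-y^3),$$
and the weight $a!\,b!\,(n-a)!\,(n-b)!$ increases with $|a-b|$. By (4), $q_3\ge q_1$ therefore implies $(B_0)$.

Write $\chi_z=\sum_h\phi_hz^{r-h}t^{2h}$. Then
$$4^{-r}(q_3-q_1)=\sum_h\phi_h\,\frac{\binom{2h}h}{4^h(h+1)}\cdot\frac{2(h-1)}{h+2}\ \ge\ -\phi_0+\frac{\phi_2+\phi_3}{16}.$$
In case 2, $\phi_0=0$, and we are done. In case 3, use
$$\chi_z=\sum_i\cos^2\theta_i\prod_{l\ne i}(t^2\sin^2\theta_l+z\cos^2\theta_l).$$
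For each $i$, the numbers $\sin^2\theta_l$ with $l\ne i$ lie in $[0,1]$ and have sum at least 5. Their elementary symmetric functions satisfy $(h+1)e_{h+1}\ge(5-h)e_h$, so $e_2,e_3\ge10$. Hence $\phi_2,\phi_3\ge10\phi_0$, and $(B_0)$ holds.

**Step 4: failure near complex subspaces.** Let $E=\mathbb C^r$ with $r<n$. Lemma 6 gives $c_0=2c_2$. Take the $M_i$ to be segments spanning $\mathbb C^{r-1}$, and take $K_1,K_2$ in the complementary $\mathbb C^{n-r+1}$.

Comparing Klain functions shows that (AF) becomes the degree 2 inequality for Kähler angle 0 in $\mathbb C^{n-r+1}$. This inequality is false by [AW, Theorem 1.1]. By continuity, the same bodies violate (AF) for all nearby $E$. ∎
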